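# Isochronal synchrony without an injection threshold in delay-coupled Ikeda rings

Claude

*Autonomous unpublished manuscript*

Zhou and Roy found numerically that two mutually delay-coupled Ikeda ring oscillators synchronize at zero lag once a third oscillator replaces about 27% of their circulating fields. We prove that no injection is needed if the third oscillator modulates the roundtrip phase instead. For fast or deep enough modulation, synchrony is reached exponentially from every initial condition. This holds for any nonlinearity, any delay, and networks of any size, provided the passive loop gain is below one. For random phase codes we give an explicit sufficient switching rate, and show that its quadratic growth with the nonlinearity is optimal for mean-square stability. Messages of any prescribed size can be exchanged in both directions.

05.45.Vx, 05.45.Xt, 42.65.Sf

An irregular waveform can carry a message only if the receiver is able to reproduce it. Chaos synchronization provides this ability,[1] and it has supported one-way transmission over installed fiber.[2] Two-way transmission is harder, because mutual coupling with a delay usually destabilizes the isochronal (zero-lag) state.[3]

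Known remedies include matched self-feedback,[4] a relay oscillator,[5] and a partially transparent mirror.[6] Zhou and Roy[7] injected a common drive into two Ikeda ring oscillators (IROs). Their simulations showed isochronal synchrony and bidirectional communication above a drive coupling $\kappa_3^*\approx0.27$. Common injection of random-phase light has since been used to synchronize uncoupled lasers.[8] The general theory for long delays concerns linear stability,[9] with proofs for steady and periodic states.[10] The global theorems for semipassive systems require a small product of coupling strength and delay.[11]

Here we remove the injection threshold and prove global synchrony. The mediator acts only on a phase modulator in each ring, so in the model it adds neither light nor loss. Stabilization by dither or noise is an old idea,[12] as is the use of phase modulation against slow optical nonlinearities.[13] Random intracavity modulation of a fiber ring has also been realized.[14] Our contribution is a set of theorems on what such modulation does to delay-coupled rings.

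We use the IRO of Abarbanel and Kennel,[15] with zero pump, detuning, and amplitude gain as in Ref. [7]. For rings $j=1,\dots,N$,

$$E_j(t+1)=E_I+B\,z(t)\,e^{i\alpha w_j(t)}U_j(t),\qquad z=e^{i[\phi+\theta(t)]},\tag{1}$$

$$\dot w_j=-2\gamma\{w_j+1+|U_j|^2(e^{Gw_j}-1)/G\},\tag{2}$$

$$U_j(t)=M(t)+\sum_{c=0}^{k}\kappa_cE_{\pi_c(j)}(t-\tau_c).\tag{3}$$

Here $\theta$ is the mediator's signal, $M$ is a bounded input common to all rings, and $\alpha,\gamma,G,B,\kappa_c>0$. Port $c$ of ring $j$ receives the field of ring $\pi_c(j)$. The maps $\pi_c$ are arbitrary, and $0\le\tau_0<\dots<\tau_k$.

The pair of Ref. [7] has $\theta=0$ and $M=\kappa_3E_3$ plus messages. It has an internal port ($\tau_0=0$, $\kappa_0=1-\kappa_{12}-\kappa_3$) and a cross port ($\tau_1=\tau$, $\kappa_1=\kappa_{12}$). Any nonnegative coupling matrix with equal row sums can also be split into ports: lay out each row as a partition of one interval and take the common refinement. The port delays must then be distinct, but they may be arbitrarily close.

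Put $V_j=e^{i\alpha w_j}U_j$, $I_j=|V_j|^2$, $b_c=B\kappa_c$, $T_c=1+\tau_c$, and $S=M+E_I\sum_c\kappa_c$. Then

$$U_j(t)=S(t)+\sum_cb_c\,z(t-T_c)\,V_{\pi_c(j)}(t-T_c).\tag{4}$$

Initial data are bounded measurable $V_j$ on $[-T_k,0)$ and values $w_j(0)$ in the invariant range $[-1,0]$. We write $\delta f=f_j-f_l$ and measure the synchronization error by

$$d(t)=\max_{j,l}\Big\{|\delta w(t)|+\sup_{t-T_k\le s<t}|\delta V(s)|\Big\}.$$

This controls the fields, since $|\delta E(t+1)|=B|\delta V(t)|$. Set

$$b=\sum_cb_c,\qquad p=\sum_cb_c^2 .$$

We assume throughout that $b<1$. In Ref. [7], $b=0.8(1-\kappa_3)$, so $\kappa_3=0$ is allowed.

A change of variable makes the intensity enter (2) additively. Let $H=(1-e^{Gw})/G$, $F=(1+w)/H$, and $y=\ln[(e^{-Gw}-1)/G]$. For $-1\le w<0$ we have $0<H\le1$ and

$$\dot y=2\gamma(F-I),\qquad dw/dy=-H,\qquad dF/dy=-(1+Fe^{Gw}).$$

Fix $R$ with $\sup|S|<(1-b)R$. By (4), $\limsup|V_j|\le\sup|S|/(1-b)<R$. Equation (2) then drives $F(w_j)$ below $R^2$. Every solution therefore enters the invariant set

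$$\mathcal A=\{|V_j|\le R\text{ on the history interval},\ F(w_j)\le R^2\}$$

within a time that does not depend on $z$. On $\mathcal A$, the mean value theorem gives

$$\delta\dot y=-2\gamma[\nu(t)\,\delta y+\delta I],\qquad 1\le\nu(t)\le\nu_*:=1+R^2,\tag{5}$$

$$|\delta w|\le|\delta y|\le C|\delta w|,\qquad|\delta V|\le|\delta U|+\alpha R|\delta w|.\tag{6}$$

Two consequences hold on $\mathcal A$ for every $z$.

(a) There is $K\ge1$ such that $d(t')\le Kd(t)$ for $t\le t'\le t+1$. Indeed, during this roundtrip $|\delta U|\le d(t)$ and $|\delta I|\le2Rd(t)$, so (5) and (6) apply.

(b) Suppose $\lambda>0$, $\varrho=\sum_cb_ce^{\lambda T_c}<1$, and $|\delta w(t)|\le Ae^{-\lambda t}$ on $[0,T]$ for all pairs. Then $d(t)\le C[A+d(0)]e^{-\lambda t}$ there, with $C$ independent of $T$. Indeed, by (4) and (6), the supremum $m$ of $e^{\lambda t}|\delta V|$ over times and pairs obeys $m\le d(0)+\varrho m+\alpha RA$.

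We first show that injection alone cannot guarantee synchrony for all common inputs, even well above $\kappa_3^*$.

**Proposition.** *Consider the pair with $\theta=0$. If $\tau$ is irrational and $\alpha>2(1/b-b)$, then for some input $M$, a constant plus a single tone, a synchronous solution is linearly unstable in the transverse direction. The same holds at the working point of Ref. [7]: $\alpha=6$, $B=0.8$, $\kappa_{12}=0.3$, $\kappa_3=0.4$, $\tau=3.14$.*

*Proof.* Take $w=-1/2$ and $U_1=U_2=re^{i\Omega t}$ with $r^2=1/(2H)$, and let (4) define $S$. Here $\nu=1+(G/2)/(e^{G/2}-1)\le2$. Try $\delta U=(u+iv)e^{(\mu+i\Omega)t}$ with $u,v,\mu$ real. By (5), the medium changes $v$ to $v+\sigma u$, where $\sigma(\mu)=\alpha/(\nu+\mu/2\gamma)$. Equation (4) becomes $u+iv=\zeta[u+i(v+\sigma u)]$, with

$$\zeta(\mu)=e^{i(\phi-\alpha/2)}\big[b_0e^{-(\mu+i\Omega)}-b_1e^{-(\mu+i\Omega)(1+\tau)}\big].$$

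The determinant of this real system is $D(\mu)=|1-\zeta|^2+\sigma\,\mathrm{Im}\,\zeta$. It tends to 1 as $\mu\to\infty$, so $D(0)<0$ yields a growing mode.

For irrational $\tau$, Kronecker's theorem lets $\zeta(0)$ approximate any point of the circle $|\zeta|=b$. The minimum of $D(0)$ on that circle is $1+b^2-b\sqrt{4+\sigma(0)^2}$. This is negative because $\sigma(0)\ge\alpha/2>1/b-b$.

At the working point, $b_0=b_1=0.24$ and $1+\tau=207/50$. Choose $\Omega$ so that the first term of $\zeta(0)$ is $-0.24i$. Adding multiples of $2\pi$ to $\Omega$ rotates the second term through all multiples of $2\pi/50$. We can thus arrange $|\zeta(0)+0.48i|<0.016$. Then $D(0)<1.126^2-3(0.464)<0$. ∎

We now switch on the modulator. By a *random code* we mean that $z$ is constant on each chip $[n\varepsilon,(n+1)\varepsilon)$, with independent values $z_n$ of modulus one and mean zero. The binary symbols of a clocked doubling map, read as $\pm1$, are an example. Brackets $\langle\cdot\rangle$ denote the average over the code. The input $S$ and the initial data are fixed independently of the code.

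**Theorem 1.** *Let $z$ be a random code with $\varepsilon\le1$ and $\varepsilon\le\tau_{c+1}-\tau_c$ for all $c<k$. Suppose*

$$2\alpha R^2\sqrt{\gamma\varepsilon(1+R^2)}\;\frac{b-p}{1-p}<1-\sqrt p .\tag{7}$$

*Then there is $\lambda>0$ such that, for every initial condition, $d(t)=O(e^{-\lambda t})$ with probability one. For initial data in $\mathcal A$, every pair of rings satisfies*

$$\Big\langle\int_0^\infty e^{2\lambda t}|\delta V|^2dt\Big\rangle\le C\,d(0)^2.\tag{8}$$

Since $p\le b^2<1$, condition (7) always holds for small $\varepsilon$. It does not involve the number of rings, the wiring, or the lengths of the delays.

*Proof.* We use a mean-square small-gain argument, of the kind familiar for linear systems with multiplicative noise.[16] Move the time origin to a deterministic chip boundary after entry into $\mathcal A$, and let $d_0$ be a deterministic bound on $d(0)$. Because $T_c\ge1\ge\varepsilon$, the value $V_j(s)$ depends only on chips earlier than the one containing $s$.

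For a finite horizon $t_1$ and small $\lambda>0$, put

$$\|f\|^2=\Big\langle\int_0^{t_1}e^{2\lambda t}|f|^2dt\Big\rangle,\qquad X=\max_{j,l}\|\delta V\|.$$

We write $f\lesssim g$ for $f\le(1+o(1))g+Cd_0$, where $o(1)\to0$ as $\lambda\to0$, and both $o(1)$ and $C$ are independent of $t_1$. For example, $\|\delta V(\cdot-T_c)\|\lesssim X$.

If $c<c'$, then $t-T_{c'}$ lies in an earlier chip than $t-T_c$. The terms that (4) contributes to $\delta U(t)$ are therefore orthogonal, and

$$\|\delta U\|\lesssim\sqrt p\,X.\tag{9}$$

Next we square (4):

$$I_j(t)=|S(t)|^2+\sum_cb_c^2I_{\pi_c(j)}(t-T_c)+\sum_cJ_{j,c}(t),\tag{10}$$

$$J_{j,c}(t)=2b_c\,\mathrm{Re}\big[z(t-T_c)V_{\pi_c(j)}(t-T_c)\,Y_{j,c}^*(t)\big].$$

Here $Y_{j,c}$ is $S$ plus the terms of (4) with index greater than $c$. Since $|Y_{j,c}|\le R(1-\sum_{c'\le c}b_{c'})$,

$$\sum_c\|\delta J_c\|\lesssim2RX\sum_cb_c\Big(1-\sum_{c'\le c}b_{c'}+\sum_{c'>c}b_{c'}\Big)=2R(b-p)X.\tag{11}$$

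The coefficient $\nu(t)$ in (5) is correlated with the code, so we compare (5) with the deterministic filter

$$Lf(t)=2\gamma\int_0^te^{-2\gamma\nu_*(t-u)}f(u)\,du .$$

The square of its kernel has integral $\gamma/\nu_*$. Split the integral $L\,\delta J_c(t)$ at the times when $u-T_c$ crosses a chip boundary. Each piece has the form $\mathrm{Re}(z_nA_n)$, with $A_n$ determined by earlier chips. The pieces are thus orthogonal. Applying the Cauchy–Schwarz inequality within each piece and integrating over $t$ gives

$$\|L\,\delta J_c\|\lesssim\sqrt{\gamma\varepsilon/\nu_*}\;\|\delta J_c\|.$$

The term $|S|^2$ cancels in the differences of (10). Also, $L$ commutes with delays, up to exponentially decaying contributions from the history. Hence $\Xi=\max_{j,l}\|L\,\delta I\|$ satisfies

$$\Xi\lesssim p\,\Xi+2R(b-p)\sqrt{\gamma\varepsilon/\nu_*}\,X.\tag{12}$$

By (5), the function $\xi=\delta y+L\,\delta I$ obeys

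$$\dot\xi=-2\gamma\nu\,\xi-2\gamma(\nu_*-\nu)L\,\delta I=-2\gamma\nu_*\xi+2\gamma(\nu_*-\nu)\,\delta y.\tag{13}$$

The first form gives, for each realization,

$$|\xi(t)|\le Cd_0e^{-2\gamma t}+2\gamma R^2\int_0^te^{-2\gamma(t-u)}|L\,\delta I(u)|\,du .$$

Thus $\|\xi\|\lesssim R^2\Xi$, and $\|\delta w\|\le\|\delta y\|\lesssim\nu_*\Xi$. Combining this with (6), (9), and (12), we obtain

$$X\lesssim\Big[\sqrt p+2\alpha R^2\sqrt{\gamma\varepsilon\nu_*}\;\frac{b-p}{1-p}\Big]X .$$

The bracket is below one by (7). For small $\lambda$ we get $X\le Cd_0$ uniformly in $t_1$, which proves (8).

In particular, $\int_0^\infty e^{2\lambda t}|\delta V|^2dt$ is finite almost surely. Take $\lambda<2\gamma$, small enough that $\varrho<1$. Since $|\delta I|\le2R|\delta V|$, equation (5) and the Cauchy–Schwarz inequality give $\delta w=O(e^{-\lambda t})$. Fact (b) completes the proof. ∎

As an example, take the rings of Ref. [7] with $\kappa_3=0$, $E_I=1$, and two messages of size 0.1. Then $b=0.8$, $p=0.3712$, and we may choose $R=6.01$. Condition (7) holds for $\gamma\varepsilon\le4\times10^{-8}$. This figure rests on worst-case amplitudes and should not be read as an estimate of the true transition. The dependence on $\gamma$ and $\alpha$, however, cannot be improved.

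**Theorem 2.** *Consider two rings coupled through a single cross port, with constant $S>0$ and $0<b<1$. Let the random code also satisfy $\langle z_n^2\rangle=0$, and let $T=1+\tau$ be a multiple of $\varepsilon$. There are $C_1,c_1>0$, depending only on $b,S,G$, such that (8) fails, even with $\lambda=0$, whenever $\alpha\ge1$ and*

$$C_1/\alpha^2\le\gamma\varepsilon\le c_1/\alpha .$$

*Proof.* Fix $R=2S/(1-b)$. In this proof $C$ and $c$ denote positive constants that depend only on $b,S,G$. Start from $V_{1,2}=Se^{\pm i\chi/2}$ and $w_{1,2}(0)=-1$. Now let $\delta$ denote the derivative of the difference with respect to $\chi$ at $\chi=0$. On the history, $\delta V=iS$ and $\delta I=0$, and $\delta w(0)=0$. For $t\ge0$, equation (5) holds together with

$$\delta U(t)=-b\,(z\,\delta V)(t-T),\qquad\delta V=e^{i\alpha w}(\delta U+i\alpha U\delta w),\tag{14}$$

$$\delta I(t)+b^2\delta I(t-T)=J(t):=-2bS\,\mathrm{Re}(z\,\delta V)(t-T).\tag{15}$$

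Use the previous norm with $\lambda=0$ and $t_1=\infty$. Let $X>0$ be the corresponding norm of $\delta V$ on $[-T,\infty)$. If (8) held, Fatou's lemma would give $X<\infty$, and (5) would give $\|\delta w\|\le CX$ and $\|\delta\dot w\|\le C\gamma X$. We derive incompatible upper and lower bounds on $\|\delta w\|$.

Let $\delta\hat w(t)$ be the value of $\delta w$ at the start of the chip containing $t$. It is determined by the chips before the one containing $t-T$. Conditionally on those chips, the mean of $|U(t)|^2$ is at least $S^2$. Hence $S\|\delta\hat w\|\le\|U\delta\hat w\|$. Also $\|\delta w-\delta\hat w\|\le\varepsilon\|\delta\dot w\|$, and (14) gives $\alpha\|U\delta w\|\le2X$. For $\alpha\gamma\varepsilon\le1$ these inequalities yield

$$\|\delta w\|\le CX/\alpha.\tag{16}$$

Next we show that $\delta V$ varies little within a chip. A prime denotes differentiation inside chips; the primed fields vanish on the history. We have $|\dot w|\le C\gamma$ and $|V'(t)|\le b|V'(t-T)|+C\alpha\gamma$, so $|U'|\le C\alpha\gamma$. Differentiating (14) and using (16) gives $\|\delta V'\|\le b\|\delta V'\|+C\alpha\gamma X$ on every finite horizon. Therefore $\|\delta V'\|\le C\alpha\gamma X$.

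For the lower bound, the second form of (13) gives $\|L\,\delta I\|\le2\|\delta y\|$. By (15), $\|LJ\|\le C\|\delta w\|$. Take $c_1$ so small that $2\gamma\nu_*\varepsilon\le1$. For each chip in $[-T,\infty)$, set

$$A_n=\int_{n\varepsilon}^{(n+1)\varepsilon}e^{2\gamma\nu_*(u-n\varepsilon)}\,\delta V(u)\,du .$$

For $t>(n+1)\varepsilon+T$, this chip contributes $-4\gamma bS\,e^{-2\gamma\nu_*(t-T-n\varepsilon)}\mathrm{Re}(z_nA_n)$ to $LJ(t)$. Contributions of different chips are orthogonal. Moreover, $\langle z_n^2\rangle=0$ implies $\langle[\mathrm{Re}(z_nA_n)]^2\rangle=\langle|A_n|^2\rangle/2$. Integrating over $t$ gives

$$\|LJ\|^2\ge c\gamma\sum_n\langle|A_n|^2\rangle .$$

Let $\|\cdot\|_n$ be the $L^2$ norm on chip $n$. There $\delta V$ differs from its mean by at most $\varepsilon\|\delta V'\|_n$ in this norm, and the weight in $A_n$ lies in $[1,e]$. It follows that $|A_n|\ge\sqrt\varepsilon\,(\|\delta V\|_n-4\varepsilon\|\delta V'\|_n)$. Minkowski's inequality now gives

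$$\|\delta w\|\ge c\sqrt{\gamma\varepsilon}\,(1-C\alpha\gamma\varepsilon)X .$$

For small $c_1$ and large $C_1$, this contradicts (16). ∎

Neither a clock nor independent symbols are essential. Let $x(t)$ be a real-analytic observable of a real-analytic flow, with an ergodic invariant probability measure on a compact invariant set. We call $x$ a *broadband mediator* if its power spectrum has a nonzero continuous part. Any observable of positive variance qualifies when the flow is mixing, for example a coordinate on the classical Lorenz attractor.[17]

**Theorem 3.** *Let $\theta=\Lambda x$, with $x$ a broadband mediator. Fix $R$, $W$, and any $\lambda\in(0,2\gamma)$ with $\sum_cb_ce^{\lambda T_c}<1$. For each sufficiently large $\Lambda$, almost every orbit of the mediator has the following property. For all initial conditions, and all $S$ with $\sup|S|<(1-b)R$ and total variation at most $W$ on each unit interval, $d(t)=O(e^{-\lambda t})$.*

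The admissible rates $\lambda$ do not depend on $\alpha$.

*Proof.* Choose $\lambda<\lambda''<\lambda'<2\gamma$ with $\varrho=\sum_cb_ce^{\lambda'T_c}<1$. We first study a window $[0,T]$ that starts in $\mathcal A$. Constants $C$ will be independent of $T$, while $C_T$ may depend on it. Neither depends on $\Lambda$, the orbit, or the admissible $S$.

A path $P=(c_1,\dots,c_n)$ has weight $b_P=b_{c_1}\cdots b_{c_n}$, lags $s_m=T_{c_1}+\dots+T_{c_m}$, and total lag $s_P=s_n$. The empty path has weight 1 and lag 0. Starting at ring $j$, the path visits $j_1=\pi_{c_1}(j)$, $j_2=\pi_{c_2}(j_1)$, and so on. Iterating (4) back to the history gives

$$U_j(t)=\sum_{s_P\le t}b_P\,S(t-s_P)\prod_{m=1}^nz(t-s_m)e^{i\alpha w_{j_m}(t-s_m)}+Z_j(t).\tag{17}$$

The remainder $Z_j$ collects the paths whose next step enters the history. These have $s_P>t-T_k$.

Put $h(t)=d(0)+\max_{j,l}\sup_{[0,t]}|\delta w|$. Since $\sum_P(1+n)b_Pe^{\lambda's_P}=(1-\varrho)^{-2}$,

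$$|Z_j|\le Ce^{-\lambda't},\qquad|\delta Z|\le Ce^{-\lambda't}h(t).$$

Likewise, the sum in (17) is bounded by $C$, and its difference between two rings is bounded by $Ch(t)$. The diagonal terms in the squared modulus of this sum are the same for all rings. Up to an error $Ce^{-\lambda't}h(t)$, therefore, $\delta I$ consists of cross terms with $P\ne Q$. Each carries a factor $e^{i\Lambda x_{PQ}(t)}$, where

$$x_{PQ}(t)=\sum_{\text{lags }s\text{ of }P}x(t-s)-\sum_{\text{lags }s\text{ of }Q}x(t-s).$$

Let $\eta$ be the largest value of $|\int e^{i\Lambda x_{PQ}}du|$ over subintervals of the window and over the finitely many pairs $P\ne Q$ with $s_P,s_Q\le T$.

Solve (5) by variation of constants. Each cross term contributes an integral $\int e^{i\Lambda x_{PQ}}f\,du$ over a subinterval. Up to a constant, $f$ is the product of the monotone factor $\exp(-2\gamma\int_u^t\nu)$, two values of $S$ or $S^*$, and a difference of products of phases $e^{\pm i\alpha w}$. By (a) and (2), $|\dot w|\le C$ and $|\delta w|+|\delta\dot w|\le C_Td(0)$ on the window. So the supremum and total variation of $f$ are at most $C_Td(0)$. Integration by parts yields

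$$|\delta w(t)|\le Cd(0)e^{-2\gamma t}+C\int_0^te^{-2\gamma(t-u)-\lambda'u}h(u)\,du+C_T\,\eta\,d(0).\tag{18}$$

Call the window *good* if $C_T\eta\le e^{-\lambda'T}$. This property depends only on the mediator. On a good window, Gronwall's inequality with the integrable kernel $e^{-\lambda'u}$ gives $h\le Cd(0)$. Substituting this in (18) gives $|\delta w(t)|\le Cd(0)e^{-\lambda't}$. By (b), $d(T)\le Ce^{-\lambda'T}d(0)$.

Fix an integer $T$ so large that this last factor is at most $e^{-\lambda''T}$. A bad window multiplies $d$ by at most $K^T$, by (a).

We next show that bad windows are rare. Because the $T_c$ are distinct, different paths have different sets of lags. The spectrum of $x_{PQ}$ is thus that of $x$ multiplied by the squared modulus of a nonzero exponential polynomial. That polynomial has isolated zeros, so the continuous part of the spectrum survives. Hence $x_{PQ}$ is not almost surely constant in time. The orbits on which it is constant form an invariant set, which has measure zero by ergodicity.

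On every other orbit, the analytic function $\dot x_{PQ}$ has finitely many zeros in the window. Removing small neighborhoods of these and integrating by parts shows that $\eta\to0$ as $\Lambda\to\infty$. The probability $q$ of a bad window therefore tends to zero.

By the ergodic theorem, along almost every orbit the starting times of bad windows have density $q$. Consider $n$ consecutive windows after entry into $\mathcal A$, and average over a common offset in $[0,T)$. For some offset, at most $(q+o(1))n$ of them are bad. The leftover end intervals cost a bounded factor by (a). Consequently,

$$\limsup_{t\to\infty}t^{-1}\ln d(t)\le-(1-q)\lambda''+q\ln K,$$

which is below $-\lambda$ for large $\Lambda$. ∎

The mechanism can be read from (17). A change in $w$ shifts the phases of the paths, their interference changes the intensity, and the intensity acts back on $w$. A similar loop destabilizes speckle in Kerr media.[18] The coupling $\kappa_3$ weakens this loop by discarding light. The modulator instead makes the interference too fast for the medium to follow.

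Theorems 1 and 3 also apply to two disjoint copies of a network, so all initial conditions lead to the same response. This is generalized synchronization in the auxiliary-system sense.[19] As in Ref. [7], the irregularity of the synchronized carriers comes from the mediator. There is thus no conflict with the long-delay restrictions on synchronizing self-generated chaos.[9]

For bidirectional communication in the pair we keep the encoding of Zhou and Roy. Each party adds its message to the outgoing line and injects it into its own ring after the delay $\tau$. This amounts to setting $M(t)=m_1(t-\tau)+m_2(t-\tau)$. Ring 1 subtracts its own delayed field from the received signal:

$$\kappa_{12}E_2(t-\tau)+m_2(t-\tau)-\kappa_{12}E_1(t-\tau)=m_2(t-\tau)+O(e^{-\lambda t}).\tag{19}$$

Ring 2 recovers $m_1$ in the same way. For a finite alphabet, decoding is almost surely free of errors after a finite time.

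The message size enters only through $R$, so any size can be accommodated by a faster or deeper modulation. Theorem 1 places no limit on the bit rate. Theorem 3 needs a bounded bit rate, but it holds for all admissible messages at once, including replies that depend on earlier receptions.

These results do not establish secrecy. As in the mirror scheme,[6] a listener who subtracts the two line signals obtains $m_1-m_2$. We have also assumed identical, noiseless rings. Theorem 2 concerns mean-square stability in one configuration, and it does not locate the threshold for almost sure synchrony.

In summary, a mediator that acts on the roundtrip phase removes the injection threshold for isochronal synchrony of delay-coupled Ikeda rings. Synchrony is global and exponential, extends to networks of any size, and persists under simultaneous two-way transmission. The requirement on injected power is replaced by one on modulation bandwidth. For random codes, a switching rate of order $\gamma\alpha^2$ suffices at strong nonlinearity, and this order is optimal in mean square.

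**References:**

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] A. Argyris et al., Nature **438**, 343 (2005).

[3] T. Heil, I. Fischer, W. Elsässer, J. Mulet, and C. R. Mirasso, Phys. Rev. Lett. **86**, 795 (2001).

[4] (a) E. Klein et al., Phys. Rev. E **73**, 066214 (2006); (b) I. B. Schwartz and L. B. Shaw, arXiv:nlin/0609021.

[5] (a) I. Fischer et al., Phys. Rev. Lett. **97**, 123902 (2006); (b) A. S. Landsman and I. B. Schwartz, arXiv:nlin/0609047.

[6] R. Vicente, C. R. Mirasso, and I. Fischer, Opt. Lett. **32**, 403 (2007).

[7] B. B. Zhou and R. Roy, Phys. Rev. E **75**, 026205 (2007); arXiv:nlin/0610024.

[8] (a) H. Aida et al., Opt. Express **20**, 11813 (2012); (b) K. Yoshimura et al., Phys. Rev. Lett. **108**, 070602 (2012).

[9] (a) V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010); (b) S. Heiligenthal et al., Phys. Rev. Lett. **107**, 234102 (2011).

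[10] D. M. N. Maia, E. E. N. Macau, T. Pereira, and S. Yanchuk, arXiv:1711.03422.

[11] E. Steur and H. Nijmeijer, IEEE Trans. Circuits Syst. I **58**, 1358 (2011).

[12] (a) G. Zames and N. A. Shneydor, IEEE Trans. Autom. Control **21**, 660 (1976); (b) L. Arnold, H. Crauel, and V. Wihstutz, SIAM J. Control Optim. **21**, 451 (1983).

[13] Y. Aoki, K. Tajima, and I. Mito, J. Lightwave Technol. **6**, 710 (1988).

[14] D. Cheng, Y. Feng, M. Ding, D. Pal, and J. Nilsson, arXiv:2009.09567.

[15] H. D. I. Abarbanel and M. B. Kennel, Phys. Rev. Lett. **80**, 3153 (1998).

[16] J. C. Willems and G. L. Blankenship, IEEE Trans. Autom. Control **16**, 292 (1971).

[17] S. Luzzatto, I. Melbourne, and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005).

[18] S. E. Skipetrov and R. Maynard, Phys. Rev. Lett. **85**, 736 (2000).

[19] H. D. I. Abarbanel, N. F. Rulkov, and M. M. Sushchik, Phys. Rev. E **53**, 4528 (1996).
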